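\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[On existence for stationary fractional mean field games]
{On the existence theorem for stationary fractional mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Cesaroni, Cirant, Dipierro,
Novaga and Valdinoci for ergodic mean field games on the torus driven by
$(-\Delta)^s$, with $s>1/2$. Regularizing, local bounded and local unbounded
couplings are treated together, by two elementary a-priori bounds and one
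application of the Schaefer Fixed Point Theorem. The argument needs no convexity
and removes the upper bounds on the growth exponent of the Hamiltonian.
We also correct the regularity statement for couplings which are merely continuous.

\bigskip

\noindent
{\footnotesize \textbf{AMS-Subject Classification}}.
{\footnotesize 35R11, 35Q89, 35F21, 35Q84, 35B45.}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The theory of Mean Field Games (MFG), founded by Lasry and Lions (\cite{ll}) and
by Huang, Malham\'e and Caines (\cite{hmc}), describes Nash equilibria among a
continuum of identical players. Suppose that each player controls the drift of a
$2s$-stable L\'evy process and pays a long time average cost, which depends on
the density of the population. An equilibrium is then described by a fractional
Hamilton-Jacobi equation, which determines the optimal drift, and by a fractional
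Fokker-Planck equation, which says that the density is invariant for the optimal
dynamics.

Existence of solutions to this system in the periodic setting was proved by
Cesaroni, Cirant, Dipierro, Novaga and Valdinoci in~\cite{ccdnv}. Later work on
fractional MFG includes time-dependent problems (\cite{cg}, \cite{ej}), their
long time behaviour (\cite{ejp}) and games of controls (\cite{gmr}).
The purpose of this note is to give a simpler proof of the main theorem
of~\cite{ccdnv}.

\smallskip

Let $Q:=\R^N/\Z^N$ and $s\in\left(\frac12,1\right)$. The unknowns are a number
$\lambda$ and two functions $u$ and $m\ge0$ on~$Q$, and the system is
\begin{equation}\label{mfg}
\begin{cases}
(-\Delta)^s u+H(\nabla u)+\lambda=f[m],\\
(-\Delta)^s m-\dive(m\nabla H(\nabla u))=0,\\
\int_Q m\,dx=1.
\end{cases}
\end{equation}
Functions on $Q$ are regarded as periodic functions on $\R^N$, and $(-\Delta)^s$
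acts on periodic distributions as the Fourier multiplier $|2\pi k|^{2s}$.
The coupling is called local if $f[m](x)=f(x,m(x))$.

On the Hamiltonian we require that $H\in C^1(\R^N)$ and that, for some $\gamma>1$
and $C_H>0$,
\begin{equation}\label{Hass}
H(\xi)\ge C_H^{-1}|\xi|^\gamma-C_H
\quad\text{and}\quad
|\nabla H(\xi)|\le C_H\big(1+|\xi|^{\gamma-1}\big)
\qquad\text{for all }\xi\in\R^N.
\end{equation}
This is weaker than what is assumed in~\cite{ccdnv}, where $H$ is also strictly
convex (a convex function with a gradient at every point is $C^1$; for convex
Hamiltonians with corners, see Remark~\ref{rem:corners}).

By a \emph{solution} to \eqref{mfg} we mean a triple $(u,\lambda,m)$ such that
\[
u\in C^{2s}(Q)\cap H^{2s}_p(Q)\quad\text{and}\quad
0\le m\in C^{2s-1}(Q)\cap H^{2s-1}_p(Q)\qquad\text{for all }p\in(1,\infty),
\]
$(-\Delta)^su$ is a continuous function, the first equation holds at every point,
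the second holds in the sense of distributions, and $\int_Qm\,dx=1$. Here $C^t(Q)$
are the H\"older spaces, so that $C^{2s}=C^{1,2s-1}$, and
$H^t_p(Q):=(I-\Delta)^{-t/2}L^p(Q)$. As in~\cite{ccdnv}, a solution is called
\emph{classical} if $u\in C^{2s+\theta}(Q)$ for all $\theta<2s-1$.
For $\alpha\in(0,2s-1)$ we set
\[
X:=\Big\{m\in C^\alpha(Q):\ m\ge0,\ \int_Qm\,dx=1\Big\}.
\]

We prove the following result.

\begin{theorem}\label{TH:MAIN}
Let $s\in\left(\frac12,1\right)$ and let $H\in C^1(\R^N)$ satisfy \eqref{Hass}
for some $\gamma>1$. Then \eqref{mfg} has a solution under each of the following
assumptions.
\begin{enumerate}
\item For some $\alpha\in(0,2s-1)$, $f$ is a continuous map from $X$ into a
bounded subset of $W^{1,\infty}(Q)$.
\item The coupling is local, and $f:Q\times[0,+\infty)\to\R$ is continuous and
bounded.
\item The coupling is local, $f:Q\times[0,+\infty)\to\R$ is locally Lipschitz
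continuous, and for some $K>0$
\begin{equation}\label{growth}
|f(x,m)|\le K(1+m^{q-1}),\qquad\text{with}\quad
1<q<1+\frac{2s-1}{N}\,\frac{\gamma}{\gamma-1}.
\end{equation}
\end{enumerate}
The solution is classical in cases $(1)$ and $(3)$. In case $(2)$, if $f$ is
locally H\"older continuous with exponent $\beta\in(0,1]$, then
$u\in C^{2s+\theta}(Q)$ for all $\theta<\beta(2s-1)$; in particular, the solution
is classical when $\beta=1$.
\end{theorem}

Apart from the weaker assumptions on $H$, this differs from
\cite[Theorem~1.1]{ccdnv} in two respects. First, that theorem requires
$\gamma\le2s$ in case $(2)$, and $\gamma<\frac{N}{N-2s+1}$ (or $\gamma\le 2s$, if
$N=1$) in case $(3)$. Its authors expected the restriction
$\gamma<\frac{N}{N-2s+1}$ to be removable, and here every $\gamma>1$ is allowed.
Second, in case $(2)$ that theorem asserts $u\in C^{2s+\theta}(Q)$ for every
continuous and bounded~$f$. Taken literally, this assertion is false: by
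Remark~\ref{rem:sharp}, the H\"older exponent $2s$ obtained here is the best
possible in that generality.

\smallskip

Let us compare the two proofs. In~\cite{ccdnv} the two equations are first solved
separately. This uses viscosity solutions, the weak Bernstein method
of~\cite{blt}, the Ishii-Lions estimates of~\cite{bcci}, the Fredholm alternative
and heat kernel bounds for the fractional Laplacian with drift. Case $(1)$ then
follows from the Schauder Fixed Point Theorem, case $(2)$ by regularization of
the coupling, and case $(3)$ by minimization of an energy and convex duality.

We never solve the two equations separately, and we invert only $(-\Delta)^s$.
All three cases follow from the two a-priori bounds
\begin{equation}\label{two}
\|m\|_\infty\le C\big(1+\|\nabla H(\nabla u)\|_\infty\big)^{\frac{N}{2s-1}}
\qquad\text{and}\qquad
\|\nabla u\|_\infty\le C\big(1+\|f[m]\|_\infty\big)^{\frac1\gamma}.
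\end{equation}
Together they give $\|m\|_\infty\le C\|m\|_\infty^\kappa$, and the upper bound on
$q$ in \eqref{growth} says exactly that $\kappa<1$. The results quoted in the
proof are the Schaefer Fixed Point Theorem and the textbook mapping properties of
the multiplier $|2\pi k|^{-2s}$.

The main point is the second bound in \eqref{two}. At an extremum of a difference
quotient of $u$ the Hamiltonian cancels. This allows us to compare the averages
of $\nabla u$ on cubes of sides $r$ and $2r$, with an error of order $r^{2s-1}$,
which is summable over dyadic scales. So $\nabla u$ is controlled by its averages
at a single scale, and these are controlled by coercivity.

\smallskip

Several of the ideas come from earlier work. The cancellation of the Hamiltonian
is the one on which doubling of variables and the Ishii-Lions method
(\cite{il}, \cite{bcci}) are based. The lower bound for $(-\Delta)^s$ at a maximum
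point in Lemma~\ref{lem:max} is an elementary form of the nonlinear maximum
principle of Constantin and Vicol (\cite{cv}), which was applied to finite
differences in~\cite{ctv}. Ellipticity and coercivity were combined to obtain
Lipschitz bounds for Hamiltonians of arbitrary growth by Ley and Nguyen
(\cite{ln}, building on~\cite{clp}) for second order equations, and by Ciomaga,
L\^e, Ley and Topp (\cite{cllt}) for nonlocal ones; see also \cite{bst}
and~\cite{di}. The estimates in \cite{blt}, \cite{cllt} and \cite{di} cover much
more general operators than ours, but they depend on the Lipschitz norm of the
source term, and so they do not give~\eqref{two}. For $s=1$, the threshold in
\eqref{growth} was identified by Cirant (\cite{c16}), who bounds $\|m\|_\infty$
by energy estimates and a blow-up argument with the same scaling as~\eqref{two}.
Finally, fixed point theorems of Leray-Schauder type are a common tool in MFG
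(see e.g.~\cite{gmr}), and inserting a positive part to produce nonnegative
solutions is a standard device for elliptic equations.

\smallskip

The first bound in \eqref{two} is proved in Section~\ref{sec:fp}, after two
preliminary lemmas, and the second in Section~\ref{sec:hj}.
Section~\ref{sec:ex} contains the proof of Theorem~\ref{TH:MAIN}.
In Section~\ref{sec:further} we discuss the optimality of the regularity and
the assumptions on~$H$.

\smallskip

From now on $\sigma:=2s-1\in(0,1)$, and $\|\cdot\|_\infty$ is the supremum norm
on~$Q$. Adding a constant to $\lambda$ and enlarging $C_H$, we may and do assume
that $H(0)=0$.

\section{Bounds for stationary fractional Fokker-Planck equations}\label{sec:fp}

We begin with two facts about the fractional Laplacian. Let $G$ be the Fourier
multiplier equal to $|2\pi k|^{-2s}$ for $k\ne0$ and to $0$ for $k=0$. Thus $Gg$
is the only periodic distribution with zero average such that
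$(-\Delta)^sGg=g-\int_Qg\,dx$.

\begin{lemma}\label{lem:G}
Let $p\in(1,\infty)$ and $\theta\in(0,1)$, with $2s+\theta\ne2$. The following
operators are bounded:
\begin{align*}
G&:L^\infty(Q)\to C^{2s}(Q)\cap H^{2s}_p(Q),\\
G\dive&:L^\infty(Q;\R^N)\to C^{\sigma}(Q)\cap H^{\sigma}_p(Q),\\
G&:C^\theta(Q)\to C^{2s+\theta}(Q).
\end{align*}
\end{lemma}

\begin{proof}
This is classical Fourier analysis, for which we refer to \cite[Chapter~3]{st}.
For noninteger $t>0$, the space $C^t(Q)$ consists of the functions whose
Littlewood-Paley block at frequency $2^j$ is $O(2^{-jt})$ in $L^\infty$. On this
block $G$ acts as convolution with a kernel of $L^1$ norm $O(2^{-2sj})$, which
gives the H\"older bounds. The bounds in $H^{2s}_p$ and $H^\sigma_p$ follow from
the Mikhlin multiplier theorem.
\end{proof}

For smooth periodic $v$ we have
\begin{equation}\label{integral}
(-\Delta)^sv(x)=c_{N,s}\int_{\R^N}\frac{2v(x)-v(x+z)-v(x-z)}{|z|^{N+2s}}\,dz,
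\end{equation}
with $c_{N,s}>0$, as one checks on each exponential $e^{2\pi ik\cdot x}$.
For $r>0$, we denote the average on a cube of side $r$ by
\[
A_rv(x):=\int_{[0,1]^N}v(x+ry)\,dy .
\]
In particular, $A_1v\equiv\int_Qv\,dx$.

\begin{lemma}\label{lem:max}
Let $v,h\in C(Q)$. Assume that $(-\Delta)^sv=h$, in the sense of distributions,
in an open set containing all the global maximum points of $v$. Then at one of
these points, say $x$,
\begin{equation}\label{max}
0\le v(x)-A_rv(x)\le Cr^{2s}h(x)\qquad\text{for all }r>0,
\end{equation}
where $C>0$ depends only on $N$ and $s$.
\end{lemma}

\begin{proof}
Suppose first that $v$ is smooth, and let $x$ be any maximum point. The numerator
in \eqref{integral} is at least $v(x)-v(x+z)\ge0$. Keeping only $z\in[0,r]^N$,
where $|z|\le\sqrt N\,r$, we find
\[
(-\Delta)^sv(x)\ge c_{N,s}\,(\sqrt N\,r)^{-N-2s}\,r^N\big(v(x)-A_rv(x)\big).
\]
In general, apply this to $v_\eps:=v\star\chi_\eps$ at a maximum point $x_\eps$,
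where $\chi_\eps$ is a standard mollifier. Since $v_\eps\to v$ uniformly, along a
subsequence $x_\eps$ tends to a maximum point $x$ of $v$. Along this subsequence,
for small $\eps$, we have
$(-\Delta)^sv_\eps(x_\eps)=(h\star\chi_\eps)(x_\eps)\to h(x)$, and \eqref{max}
follows.
\end{proof}

We now prove the first bound in \eqref{two}. We write $m^+:=\max\{m,0\}$.

\begin{proposition}\label{prop:fp}
Let $b\in L^\infty(Q;\R^N)$, and let $m\in C(Q)$ be a distributional solution to
\begin{equation}\label{fp}
(-\Delta)^sm=\dive(m^+b),\qquad\text{with }\int_Qm\,dx=1.
\end{equation}
Then $m\ge0$ and $\|m\|_\infty\le C(1+\|b\|_\infty)^{N/\sigma}$, where $C$ depends
only on $N$ and $s$.
\end{proposition}

\begin{proof}
In the open set $\{m<0\}$ we have $(-\Delta)^sm=0$. If this set were nonempty,
Lemma~\ref{lem:max} with $v=-m$, $h=0$ and $r=1$ would give
$\min m=\int_Qm\,dx=1$, a contradiction. So $m\ge0$.

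It follows that $m=1+G\dive(mb)$, and Lemma~\ref{lem:G} bounds the $C^\sigma$
seminorm of $m$ by $C\|b\|_\infty\|m\|_\infty$. Moreover $0\le A_rm\le r^{-N}$
for $r\in(0,1]$, since $m$ is a probability density. Hence, for such $r$,
\[
\|m\|_\infty\le\|A_rm\|_\infty+\|m-A_rm\|_\infty
\le r^{-N}+C_0\,r^\sigma\|b\|_\infty\|m\|_\infty ,
\]
with $C_0=C_0(N,s)$. Choosing $r^{-\sigma}=1+2C_0\|b\|_\infty$, we obtain
$\|m\|_\infty\le2r^{-N}$, which is the claim.
\end{proof}

\section{Gradient bounds for fractional Hamilton-Jacobi equations}\label{sec:hj}

This section contains the second bound in \eqref{two}. In view of the fixed point
argument, we allow an arbitrary coefficient $\nu>0$ in front of the diffusion.

\begin{theorem}\label{th:hj}
Let $\nu>0$, $\lambda\in\R$ and $g\in C(Q)$, and let $u\in C^1(Q)$ be a
distributional solution to
\begin{equation}\label{hj}
\nu(-\Delta)^su+H(\nabla u)+\lambda=g .
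\end{equation}
Then $\|\nabla u\|_\infty\le C(1+\|g\|_\infty)^{1/\gamma}$, where $C$ depends only
on $N$, $s$, $\gamma$ and $C_H$.
\end{theorem}

\begin{proof}
By the equation, $(-\Delta)^su$ is a continuous function and \eqref{hj} holds at
every point. Set $F:=1+\|g\|_\infty$ and $M:=\|\nabla u\|_\infty$. We may assume
that $M>0$. Let $R>0$, to be chosen later.

\medskip

\noindent{\bf Step 1: The gradient is controlled by its averages.}
We claim that, for $i=1,\dots,N$,
\begin{equation}\label{step1}
\|\partial_iu\|_\infty\le\|A_R\partial_iu\|_\infty+C\nu^{-1}FR^\sigma .
\end{equation}
Fix $r>0$ and consider the difference quotient
\[
v(x):=\frac{u(x+re_i)-u(x)}{r}=\int_0^1\partial_iu(x+tre_i)\,dt .
\]
If $x$ is a maximum or minimum point of $v$, then $\nabla u(x+re_i)=\nabla u(x)$.
Subtracting \eqref{hj} at these two points, we get
\[
\nu\,|(-\Delta)^sv(x)|=\frac{|g(x+re_i)-g(x)|}{r}\le\frac{2F}{r}.
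\]
So Lemma~\ref{lem:max}, applied to $v$ and to $-v$ with cubes of side $2r$, gives
\[
\|v\|_\infty\le\|A_{2r}v\|_\infty+C\nu^{-1}Fr^\sigma .
\]
Now, $A_r\partial_iu(x)$ is the average of $v$ on the face
$\{x+ry:\ y\in[0,1]^N,\ y_i=0\}$, while $A_{2r}v(x)$ is the average of
$A_{2r}\partial_iu$ on the segment from $x$ to $x+re_i$. Therefore
\[
\|A_r\partial_iu\|_\infty\le\|v\|_\infty
\le\|A_{2r}\partial_iu\|_\infty+C\nu^{-1}Fr^\sigma .
\]
We chain these inequalities for $r=2^{-j}R$, $j\ge1$. Since $\sigma>0$ and
$A_r\partial_iu\to\partial_iu$ uniformly as $r\to0$, we obtain \eqref{step1}.

\medskip

\noindent{\bf Step 2: The averages are controlled by coercivity.}
By Lemma~\ref{lem:max} applied to $-u$, there is a minimum point of $u$ at which
$(-\Delta)^su\le0$. There $H(\nabla u)=H(0)=0$, so $\lambda\ge-\|g\|_\infty$.
Thus \eqref{Hass} and \eqref{hj} give
\begin{equation}\label{coerc}
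C_H^{-1}|\nabla u|^\gamma\le C_H+2F-\nu(-\Delta)^su\qquad\text{in }\R^N.
\end{equation}
Fix a nonnegative $\eta\in C_c^\infty(\R^N)$ with $\eta=1$ on $[0,1]^N$, and let
$w(x):=\int_{\R^N}u(x+Ry)\,\eta(y)\,dy$. This function is smooth and periodic,
with $\|\nabla w\|_\infty\le CM$ and, moving one derivative onto $\eta$,
$\|D^2w\|_\infty\le CM/R$. Since $1<2s<2$, formula \eqref{integral} yields
\[
\|(-\Delta)^sw\|_\infty
\le CM\int_{\R^N}\frac{\min\{|z|,\,|z|^2/R\}}{|z|^{N+2s}}\,dz\le CMR^{-\sigma}.
\]
We evaluate \eqref{coerc} at $x+Ry$ and integrate against $\eta(y)\,dy$. As
$(-\Delta)^s$ commutes with convolutions, the last term becomes
$-\nu(-\Delta)^sw(x)$. Using also Jensen's inequality, we find
\begin{equation}\label{step2}
|A_R\nabla u(x)|^\gamma\le\int_{\R^N}|\nabla u(x+Ry)|^\gamma\,\eta(y)\,dy
\le C\big(F+\nu MR^{-\sigma}\big).
\end{equation}

\medskip

\noindent{\bf Step 3: Choice of the scale.}
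By \eqref{step1} and \eqref{step2}, there is $C_1=C_1(N,s,\gamma,C_H)$ such that
\[
M\le C_1\big(F+\nu MR^{-\sigma}\big)^{1/\gamma}+C_1\nu^{-1}FR^\sigma
\qquad\text{for all }R>0.
\]
Choose $R$ so that the last term equals $M/2$. Then $\nu MR^{-\sigma}=2C_1F$, and
we conclude that $M\le2C_1(1+2C_1)^{1/\gamma}F^{1/\gamma}$.
\end{proof}

\section{Regularizing and local couplings}\label{sec:ex}

We use the Schaefer Fixed Point Theorem (see \cite[Theorem~11.3]{gt}) in the
following form. Let $E$ be a Banach space, and let $T:E\to E$ be continuous and
map bounded sets into relatively compact sets. If the set of all $z\in E$ such
that $z=\tau T(z)$ for some $\tau\in(0,1]$ is bounded, then $T$ has a fixed point.

\begin{proof}[Proof of Theorem~\ref{TH:MAIN}]
In cases $(2)$ and $(3)$, fix any $\alpha\in(0,\sigma)$. In cases $(1)$ and $(2)$,
set $q:=1$. Every $m\in X$ satisfies $\|m\|_\infty\ge1$, and a continuous local
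coupling is uniformly continuous on compact sets. So, in all three cases,
\begin{equation}\label{fass}
f:X\to C(Q)\ \text{ is continuous},\qquad
\|f[m]\|_\infty\le C\|m\|_\infty^{q-1},
\end{equation}
and
\[
\kappa:=(q-1)\,\frac{\gamma-1}{\gamma}\,\frac N\sigma<1 .
\]

\medskip

\noindent{\bf Step 1: The fixed point map.}
Let $E$ be the Banach space of the pairs $(u,\mu)\in C^1(Q)\times C^\alpha(Q)$
with $\int_Q\mu\,dx=0$. The density will be $m=1+\mu$. Since $f$ is defined only
on $X$, we introduce
\[
P(\mu):=1+\frac{\mu}{\max\{1,\,-\min\mu\}}\in X .
\]
The map $P$ is continuous in $C^\alpha(Q)$, it satisfies
$\|P(\mu)\|_\infty\le1+\|\mu\|_\infty$, and $P(\mu)=1+\mu$ whenever $1+\mu\ge0$.
We define
\[
T(u,\mu):=\Big(G\big(f[P(\mu)]-H(\nabla u)\big),\
G\dive\big((1+\mu)^+\,\nabla H(\nabla u)\big)\Big).
\]
By \eqref{fass} and since $H\in C^1(\R^N)$, the arguments of $G$ and of $G\dive$
depend continuously on $(u,\mu)\in E$ in the supremum norm, and they are bounded
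on bounded sets. By Lemma~\ref{lem:G}, $T$ is then continuous from $E$ to
$C^{2s}(Q)\times C^\sigma(Q)$, and bounded on bounded sets. This space is
compactly embedded in $C^1(Q)\times C^\alpha(Q)$, and the second component of $T$
has zero average. So $T:E\to E$ is continuous and compact.

\medskip

\noindent{\bf Step 2: A-priori bound.}
Let $(u,\mu)=\tau T(u,\mu)$, with $\tau\in(0,1]$. Then $m:=1+\mu$ solves
\eqref{fp} with $b=\tau\nabla H(\nabla u)$. By Proposition~\ref{prop:fp} we have
$m\ge0$, so that $m^+=m=P(\mu)$. Consequently,
\begin{equation}\label{mfgtau}
\begin{cases}
\tau^{-1}(-\Delta)^su+H(\nabla u)+\lambda=f[m],\\
(-\Delta)^sm-\tau\dive(m\nabla H(\nabla u))=0,
\end{cases}
\qquad\text{with }\lambda:=\int_Q\big(f[m]-H(\nabla u)\big)\,dx .
\end{equation}
Theorem~\ref{th:hj} and \eqref{fass} give
$\|\nabla u\|_\infty\le C\|m\|_\infty^{(q-1)/\gamma}$. Inserting this in
Proposition~\ref{prop:fp} and recalling \eqref{Hass}, we get
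\[
\|m\|_\infty\le C\big(1+\|\nabla u\|_\infty^{\gamma-1}\big)^{N/\sigma}
\le C\|m\|_\infty^{\kappa},
\]
with constants independent of $\tau$, $u$ and $\mu$. Since $\kappa<1$, this bounds
$\|m\|_\infty$, and hence $\|\nabla u\|_\infty$. So $f[m]-H(\nabla u)$ and
$m\nabla H(\nabla u)$ are uniformly bounded. By Lemma~\ref{lem:G},
$(u,\mu)=\tau T(u,\mu)$ is bounded in $C^{2s}(Q)\times C^\sigma(Q)$, and in
particular in~$E$.

\medskip

\noindent{\bf Step 3: Existence and regularity.}
By the Schaefer Fixed Point Theorem, $T$ has a fixed point. By Step~2 with
$\tau=1$, the corresponding triple $(u,\lambda,m)$ satisfies \eqref{mfg}, with
$m\ge0$ and $(-\Delta)^su$ continuous. Moreover
\begin{equation}\label{repr}
u=G\big(f[m]-H(\nabla u)\big)\qquad\text{and}\qquad
m=1+G\dive\big(m\nabla H(\nabla u)\big).
\end{equation}
Hence $u\in C^{2s}(Q)\cap H^{2s}_p(Q)$ and $m\in C^\sigma(Q)\cap H^\sigma_p(Q)$
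for all $p\in(1,\infty)$, by Lemma~\ref{lem:G}, and $(u,\lambda,m)$ is a solution.

Finally, $H(\nabla u)\in C^\sigma(Q)$. Setting $\beta:=1$ in cases $(1)$
and~$(3)$, we also have $f[m]\in C^{\beta\sigma}(Q)$, and the same is true in
case $(2)$ if $f$ is locally H\"older continuous with exponent $\beta$. So
\eqref{repr} and Lemma~\ref{lem:G} give $u\in C^{2s+\theta}(Q)$ for all
$\theta<\beta\sigma$ (if $2s+\theta=2$, apply the lemma with a slightly
larger~$\theta$).
\end{proof}

\section{Further remarks: optimal regularity and other Hamiltonians}
\label{sec:further}

We first justify the formulation of case $(2)$ in Theorem~\ref{TH:MAIN}.

\begin{remark}[Continuous couplings]\label{rem:sharp}
Consider the continuous and bounded coupling
\[
f(x,m)=V(x):=\sum_{j\ge1}j^{-2}\cos(2\pi\,2^jx_1).
\]
Then \eqref{mfg} has no solution with $u\in C^{2s+\theta}(Q)$, for any
$\theta\in(0,\sigma)$. Indeed, the Fourier coefficients of a function in $C^t(Q)$
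are $O(|k|^{-t})$. So those of $(-\Delta)^su$ and of $H(\nabla u)$ would be
$O(|k|^{-\theta})$, and by the first equation the same would hold for $V$. But the
coefficient of $V$ at $k=2^je_1$ is $1/(2j^2)$. In the proof of
\cite[Theorem~5.1]{ccdnv}, some regularity of $f$ is used implicitly where the
regularized couplings are said to be bounded in $C^\alpha(Q)$.

Even for such couplings, our solution satisfies the first equation at every point
with $(-\Delta)^s$ understood as a principal value integral. Indeed, by
\cite[Theorem~1.1]{kw}, if $u$ and its distributional fractional Laplacian are
bounded and uniformly continuous, then the integral in \eqref{integral},
restricted to $|z|>\eps$, converges uniformly to $(-\Delta)^su$ as $\eps\to0$.
\end{remark}

The last two remarks concern the assumptions on the Hamiltonian.

\begin{remark}[Bounded couplings]\label{rem:anyH}
In cases $(1)$ and $(2)$, Theorem~\ref{TH:MAIN} holds for every
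$H\in C^1(\R^N)$, without \eqref{Hass}. Indeed, \eqref{Hass} was not used in the
proof of \eqref{step1}. Since $A_1\partial_iu=0$, the choice $R=1$ gives
$\|\nabla u\|_\infty\le C(1+\|f[m]\|_\infty)$ for the solutions to \eqref{mfgtau}.
The right hand side is bounded by assumption, and Proposition~\ref{prop:fp} then
bounds $\|m\|_\infty$. The rest of the proof is unchanged.
\end{remark}

\begin{remark}[Convex Hamiltonians with corners]\label{rem:corners}
Let $H$ be convex but not differentiable, and let \eqref{Hass} hold almost
everywhere. Then Theorem~\ref{TH:MAIN} holds with $\nabla H(\nabla u)$ replaced by
a bounded vector field $b$ such that $b\in\partial H(\nabla u)$ almost everywhere.
To see this, apply the theorem to the convex functions $H_\eps:=H\star\chi_\eps$,
which satisfy \eqref{Hass} with a common constant and converge locally uniformly
to $H$. By Step~2 in Section~\ref{sec:ex}, the solutions
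$(u_\eps,\lambda_\eps,m_\eps)$ are bounded in
$C^{2s}(Q)\times\R\times C^\sigma(Q)$. Along a subsequence they converge in
$C^1(Q)\times\R\times C^\alpha(Q)$, and $b_\eps:=\nabla H_\eps(\nabla u_\eps)$
converges weakly$^*$ in $L^\infty$ to some $b$. Passing to the limit in
\[
H_\eps(\xi)\ge H_\eps(\nabla u_\eps)+b_\eps\cdot(\xi-\nabla u_\eps),
\qquad\xi\in\mathbb{Q}^N,
\]
we get $b\in\partial H(\nabla u)$ almost everywhere. The identities \eqref{repr}
also pass to the limit, with $b$ in place of $\nabla H(\nabla u)$, and they give
the equations and the regularity as before.
\end{remark}

\end{document}
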